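\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the sharp transition for loops on trees]{A short proof of the sharp transition in a random loop model on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hammond and Hegde proved that the random loop model with crosses and double bars, on a regular tree of high degree, has a single critical time for infinite cycles. We give a short, self-contained proof. The new step is a recursive inequality which yields infinite cycles at every time $T\geq 2.4/(d+1)$ on any bounded-degree tree whose vertices have at least $d\geq 4$ offspring. Lower times are handled by a branching argument of Betz, Ehlert, Lees and Roth, which we include in condensed form. The transition is thereby shown to be sharp on the $d$-ary tree for every $d\geq 4$.
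\end{abstract}

\maketitle

\section{Introduction}

Place a labelled particle at each vertex of a graph, and let the particles at the two ends of each edge trade places at rate one. After time $T$ the labels have been permuted, and one may ask whether the permutation has an infinite cycle. This is the random stirring process of Harris \cite{harris}. T\'oth \cite{toth} related a reweighted version of it to the quantum Heisenberg ferromagnet. Aizenman and Nachtergaele \cite{AN} found a similar representation of the antiferromagnet, and Ueltschi \cite{U} joined the two in one random loop model.

An extra exchange can split a cycle as well as merge two. So even on a tree it is not evident that infinite cycles, once present, persist as $T$ grows. For random stirring on regular trees, Angel \cite{angel} found infinite cycles in a bounded window of times. Hammond found them at all high times \cite{H1}, and showed that the transition is sharp when the degree is high \cite{H2}. Hammond and Hegde \cite{HH} extended sharpness to the loop model. This article gives a simpler proof of their theorem.

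\subsection{The cyclic-time random meander}

We use the terminology of \cite{HH}. Let $G$ be a tree of bounded degree with root $\phi$, and fix $T>0$ and $u\in[0,1]$. Over each vertex stands a \emph{pole}, a copy of the circle $\R/T\Z$ of \emph{heights}. Each edge supports an independent rate one Poisson process of heights, at which \emph{bridges} join the poles at its two ends. Independently, each bridge is a \emph{cross} with probability $u$ and a \emph{double bar} otherwise. We discard the null event that two bridges have the same height or that some bridge has height zero.

The \emph{meander} $X=X_{u,T}$, also called $\mathrm{CyTRM}(u,T)$, starts at $(\phi,0)$ and moves up the pole at unit speed. It jumps across every bridge that it meets, keeping its vertical direction at a cross and reversing it at a double bar. It is \emph{recurrent} if it almost surely returns to its starting point, and \emph{transient} otherwise.

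The \emph{$d$-ary tree} is the rooted tree in which every vertex has $d$ offspring. For high $d$, Bj\"ornberg and Ueltschi \cite{BU} located a transition from recurrence to transience on this tree at
\begin{equation}\label{e.tc}
T_c(u,d)=\frac1d+\frac{\alpha_*(u)}{d^2}+o(d^{-2}),
\qquad \alpha_*(u)=1-u(1-u)-\tfrac16(1-u)^2 .
\end{equation}
Their result covers times up to $d^{-1}+O(d^{-2})$. The theorem of Hammond and Hegde rules out a return to recurrence at any later time.

\subsection{Main result}

\begin{theorem}\label{t.main}
Let $u\in[0,1]$ and $d\geq 4$.
\begin{enumerate}
\item If $G$ is a rooted tree of bounded degree in which every vertex has at least $d$ offspring, then $X_{u,T}$ is transient for all $T\geq \frac{12}{5(d+1)}$, and in particular for all $T\geq 0.48$.
\item If $G$ is the $d$-ary tree, then there is a $T_c=T_c(u,d)$ such that $X_{u,T}$ is recurrent for $T<T_c$ and transient for $T>T_c$. This value exceeds $d^{-1}+\frac12d^{-2}$. It satisfies \eqref{e.tc} with error $O(d^{-3})$, uniformly in $u$.
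\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{HH}, where part (1) is proved for $d\geq16$ and $T>0.495$, and part (2) for $d\geq 56$. Betz, Ehlert, Lees and Roth \cite{BELR} later proved sharpness within $(0,d^{-1/2})$ for $d\geq3$, and expanded $T_c$ to all orders in $d^{-1}$. Relying on \cite{HH} at higher times, they obtained part (2) for $d\geq16$. As far as we know, part (2) is new for $4\leq d\leq 15$.

\subsection{Method of proof: two overlapping ranges}

The proof in \cite{HH} combines a percolation bound, the Russo-type formula of \cite{H2}, the uncovered vertices of \cite{angel} and the useful bridges of \cite{H1}, and it quotes \eqref{e.tc} from \cite{BU}. The shortest earlier route known to us is that of \cite{BELR}. It avoids the Russo-type formula, but above $d^{-1/2}$ it still needs both uncovered vertices and useful bridges. We use two arguments.

\smallskip
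\noindent{\bf I: High $T$, by a recursive inequality.} We discount the event of reaching a given depth by the time that the meander spends on its initial pole, and compare the resulting quantity at a vertex with its values at the offspring. This comparison, Lemma~\ref{l.rec}, is our contribution. It replaces both the uncovered vertices and the useful bridges.

\smallskip
\noindent{\bf II: Low $T$, by a branching process.} For $T\leq d^{-1/2}$, transience is equivalent to the survival of a Galton--Watson process whose mean increases with $T$. This argument is due to \cite{BELR}.

\smallskip
The next proposition records what each argument gives.

\begin{prop}\label{p.two}
Let $u\in[0,1]$ and $d\geq4$.
\begin{enumerate}
\item Suppose that every vertex of $G$ has between $d$ and $\Delta<\infty$ offspring, and that $(d+1)T\geq 12/5$. Then $X_{u,T}$ never returns to its starting point with probability at least $1/(20\Delta)$.
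\item Let $G$ be the $d$-ary tree. There is a non-decreasing function $M$ on $(0,d^{-1/2}]$ such that, for $T$ in this interval, $X_{u,T}$ is transient if and only if $M(T)>1$. As $d\to\infty$,
\begin{equation}\label{e.Mexp}
M\big(d^{-1}+\alpha d^{-2}\big)=1+\frac{\alpha-\alpha_*(u)}{d}+O(d^{-2}),
\end{equation}
uniformly in $\alpha\in[0,2]$ and $u\in[0,1]$.
\end{enumerate}
\end{prop}

Apart from basic properties of Poisson processes, we take only one result as known: a Galton--Watson tree whose offspring number $Z$ satisfies $\P(Z=0)>0$ is infinite with positive probability if and only if $\E Z>1$.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Part (1) is contained in Proposition~\ref{p.two}(1).

For part (2), note that $(d+1)d^{-1/2}\geq5/2$ when $d\geq4$. So the set of $T$ at which $X_{u,T}$ is transient contains $[d^{-1/2},\infty)$. It meets $(0,d^{-1/2}]$ in the set $\{M>1\}$, and $M$ is non-decreasing. It is therefore a half-line, and we let $T_c$ be its infimum.

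The edges that support at least one bridge connect $\phi$ to a Galton--Watson tree of mean offspring $d(1-e^{-T})$, which $X$ cannot leave. If $T\leq-\log(1-d^{-1})$, this tree is almost surely finite, and $X$ is recurrent by Proposition~\ref{p.loops} below. Hence
\[
T_c\geq-\log(1-d^{-1})>d^{-1}+\tfrac12d^{-2}.
\]

Finally, let $K$ exceed the constant implicit in \eqref{e.Mexp}. Since $\alpha_*(u)\in[\frac12,1]$, we may take $\alpha=\alpha_*(u)\pm K/d$ there once $d$ is high. The plus sign gives $M>1$ and the minus sign gives $M<1$. Thus $|T_c-d^{-1}-\alpha_*(u)d^{-2}|\leq Kd^{-3}$.
\end{proof}

The two parts of Proposition~\ref{p.two} are proved in Sections~\ref{s.high} and~\ref{s.low}. Both use the standard description of trajectories as loops, with which we end this section.

\begin{notation}
The \emph{depth} of a vertex is its distance from $\phi$, and $G_v$ is the subtree formed by $v$ and its descendants. A \emph{meander on a subtree} $H$ obeys the rules above but ignores all bridges outside $H$. The bridges of $H$ cut its poles into open \emph{arcs}; an uncut pole counts as one arc.
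\end{notation}

\begin{prop}\label{p.loops}
A meander on $H$, started inside an arc, does one of two things.
\begin{enumerate}
\item It \emph{closes}: it returns to its starting point, travelling in its initial direction, and is then periodic. It visits finitely many poles, and by its first return it has covered the whole arc in which it started.
\item It never returns to its starting point, and it visits infinitely many poles.
\end{enumerate}
In either case, it covers no interval of a pole twice before it closes.
\end{prop}

\begin{proof}
This is clear if the starting pole is uncut, so consider the other poles. Four ends of arcs abut each bridge, and the rules of motion match them in pairs. A cross matches the end below it on either pole with the end above it on the other. A double bar matches the two ends below it, and the two ends above it. Each arc has two ends and each end has one partner, so gluing matched ends produces disjoint circles, made of finitely many arcs, and lines, made of infinitely many. The meander runs along one of these in a fixed sense. Since each pole has finitely many arcs, the claims follow.
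\end{proof}

\section{Transience for high $T$}\label{s.high}

\subsection{Outline of proof}

Suppose that the meander has just entered the pole at $v$ for the first time. It can return to the parent of $v$ only by meeting a bridge on the parent edge, and new such bridges appear at rate at most one while it is on the pole at $v$. So if the meander on $G_v$ spends time $L_v$ on this pole on its way to depth $n$, the true meander follows it all the way with probability at least $e^{-L_v}$. We will bound $q_v=\E e^{-L_v}$ from below by induction from depth $n$ towards the root. Inductions on depth were used in \cite{BU,BEL}, on events where the edges at a vertex support few bridges. The discount $e^{-L_v}$ lets us dispense with such events, which are rare when $T$ is high.

Each offspring $w$ that the meander visits offers a chance at least $q_w$ of success. We therefore need it to visit more than one offspring on average, unless $q_v$ is already large. The reason that it does is that a meander cannot close without covering its initial arc, \emph{behind} the starting point as well as ahead. The two ends of this arc usually lead to two different offspring.

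\subsection{Proofs}

Fix $n\geq1$.

\begin{defn}[Discounted escape probability]
For $v$ of depth at most $n$, let $X_v$ be the meander on $G_v$ started upwards from $(v,0)$. Let $L_v$ be the time that $X_v$ spends on the pole at $v$ before it first reaches depth $n$, with $L_v=\infty$ if it never does so. Set $q_v=\E e^{-L_v}$.
\end{defn}

Thus $q_v=1$ when $v$ has depth $n$. The law of the bridges is invariant under rotation and reflection of the circle of heights, so any other initial height and direction give $L_v$ the same law. Define
\begin{equation}\label{e.m}
m(D,T)=D\int_0^T\big(1+(D-1)s\big)e^{-(D+1)s}\,ds
=\frac{D}{D+1}\int_0^{(D+1)T}\Big(1+\frac{D-1}{D+1}\,y\Big)e^{-y}\,dy .
\end{equation}

\begin{lemma}\label{l.rec}
Let $v$ have depth less than $n$, and let it have $D\geq2$ offspring. Then
\[
q_v\ \geq\ \Big(m(D,T)-\frac D2\,q_v\Big)\cdot\frac1D\sum_{w}q_w ,
\]
where $w$ ranges over the offspring of $v$.
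\end{lemma}

\begin{proof}
Fix an offspring $w$, and form $G'$ from $G_v$ by deleting $G_w$ and the edge $vw$. Let $X'$ be the meander on $G'$ started upwards from $(v,0)$, stopped when it closes or reaches depth $n$. We call time spent on the pole at $v$ \emph{local time}, and let $\Lambda$ be the total local time of $X'$.

The path $X'$ is independent of the bridges on $vw$, and it covers no interval twice. So, given $X'$, the local times at which it passes these bridges form a rate one Poisson process on $[0,\Lambda]$. The meander $X_v$ agrees with $X'$ until the first of them.

\smallskip
\emph{Step 1: escape through $w$.} Let $F_w$ be the event that $X_v$ reaches depth $n$, and first does so in $G_w$. We claim that
\begin{equation}\label{e.through}
\E\big[e^{-L_v};F_w\big]\ \geq\ q_w\,\E\int_0^\Lambda e^{-2s}\,ds\ =\ q_w\cdot\frac{1-\E e^{-2\Lambda}}2 .
\end{equation}
Given $X'$, the first bridge on $vw$ is passed at local time $s<\Lambda$ with density $e^{-s}$. Condition also on $s$ and on the type of this bridge. The other bridges on $vw$ then form a rate one Poisson process on the heights not yet covered at $v$. The bridges of $G_w$ are independent of them and have their original law.

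After jumping to $w$, $X_v$ follows a meander on $G_w$ until that meander meets a bridge on $vw$. By symmetry we may treat it as $X_w$. If $L_w<\infty$, then $X_w$ reaches depth $n$ without revisiting its starting point, having covered a set of length $L_w$ on the pole at $w$. The other bridges on $vw$ miss this set with conditional probability at least $e^{-L_w}$, and then $F_w$ occurs with $L_v=s$. So the conditional mean of $e^{-L_v}\mathbf 1_{F_w}$ is at least $e^{-s}q_w$. Integrating over $s$ proves \eqref{e.through}.

\smallskip
It remains to bound $\E e^{-2\Lambda}$ from above. Let $R$ be the event that $X'$ reaches depth $n$.

\smallskip
\emph{Step 2: $X'$ reaches depth $n$.} Given $X'$, with probability $e^{-\Lambda}$ it passes no bridge on $vw$. If this happens and $R$ occurs, then $L_v=\Lambda$. Hence
\begin{equation}\label{e.reach}
\E\big[e^{-2\Lambda};R\big]\leq q_v .
\end{equation}

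\smallskip
\emph{Step 3: $X'$ closes.} On $R^c$, Proposition~\ref{p.loops} gives $\Lambda\geq\Gamma$, where $\Gamma\leq T$ is the length of the arc of $G'$ containing $(v,0)$. The bridges of $G'$ meet the pole at $v$ at rate $\lambda=D-1$. The distances $a$ and $b$ from height zero to the nearest of them above and below have joint density $\lambda^2e^{-\lambda(a+b)}$ on $\{a+b<T\}$. So $\P(\Gamma>s)=(1+\lambda s)e^{-\lambda s}$ for $s<T$, and
\begin{equation}\label{e.close}
\E\big[e^{-2\Lambda};R^c\big]\leq\E e^{-2\Gamma}=1-2\int_0^Te^{-2s}\,\P(\Gamma>s)\,ds=1-\frac{2\,m(D,T)}{D}.
\end{equation}

\smallskip
Substituting \eqref{e.reach} and \eqref{e.close} into \eqref{e.through} gives
\[
\E\big[e^{-L_v};F_w\big]\geq q_w\Big(\frac{m(D,T)}D-\frac{q_v}2\Big).
\]
The events $F_w$ are disjoint, so summing over $w$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.two}(1)]
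Let $D\geq d$, so that $D\geq4$ and $(D+1)T\geq12/5$. By the second expression in \eqref{e.m}, and since $e^{12/5}>10$,
\[
m(D,T)\geq\frac45\int_0^{12/5}\Big(1+\frac35y\Big)e^{-y}\,dy
=\frac45\Big(\frac85-\frac{76}{25}\,e^{-12/5}\Big)>1.03 .
\]
Set $\varepsilon=1/(20\Delta)$. We show that $q_v\geq\varepsilon$ for every $v$ of depth at most $n$. This holds at depth $n$. Suppose that it holds for the $D$ offspring of $v$, but that $q_v<\varepsilon$. Then
\[
m(D,T)-\tfrac D2q_v>1.03-0.025>1,
\]
so Lemma~\ref{l.rec} gives $q_v\geq\varepsilon$, a contradiction.

Hence $X$ reaches depth $n$ with probability at least $q_\phi\geq\varepsilon$. As $\varepsilon$ does not depend on $n$, it reaches every depth with probability at least $\varepsilon$. In that event it never returns to its starting point, by Proposition~\ref{p.loops}.
\end{proof}

\begin{remark}
With a smaller $\varepsilon$, the induction works whenever $m(d,T)>1$. Since $m(3,\frac34)=\frac34(\frac32-3e^{-3})>1$, it gives transience for $d=3$ and $T\geq\frac34$. This range does not reach down to $3^{-1/2}$, which is why we assume that $d\geq4$. For $d=2$ we have $m<1$ at all times; there, transience at high $T$ was proved for $u=1$ in \cite{H1}.
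\end{remark}

\section{The transition for low $T$}\label{s.low}

In this section $G$ is the $d$-ary tree and $T\leq d^{-1/2}$. The branching process below, its monotonicity and its use for expanding $T_c$ all come from \cite{BELR}. Renewal at edges with one bridge goes back to \cite{angel}, and the computation for an edge with two bridges appears in \cite{BU}. We give complete proofs of what is needed.

\subsection{A branching criterion}

Let $C$ be the component of $\phi$ in the subgraph of edges that support at least two bridges. It is a Galton--Watson tree of mean offspring at most $dT^2/2\leq\frac12$, so its size has finite mean. Let $\gamma$ be the closed loop traced by the meander on $C$ started upwards from $(\phi,0)$. Every edge leaving $C$ supports at most one bridge.

\begin{defn}[Exit]
An edge $vw$ with $v\in C$ and $w\notin C$ is an \emph{exit} if it supports a bridge whose endpoint on the pole at $v$ lies in $\gamma$. Let $Z$ be the number of exits, and set $M(T)=\E Z$.
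\end{defn}

\begin{lemma}\label{l.gw}
$X_{u,T}$ is transient if and only if $M(T)>1$.
\end{lemma}

\begin{proof}
The meander $X$ follows $\gamma$ until it meets the bridge of an exit $vw$. It then follows the meander on $G_w$ started from the landing point. If that meander does not close, neither does $X$. If it does, then it arrives back at the bridge travelling in the direction in which it set out, and $X$ jumps back to $v$. The two jumps both keep or both reverse the direction, so $X$ resumes $\gamma$ where it left off. Thus $X$ closes if and only if the meanders beyond all $Z$ exits close, and in that case it runs through each of them.

The exits, landing points and initial directions are determined by the bridges on edges that meet $C$. Given these bridges, the subtrees beyond the exits carry independent copies of the original model. Repeating the construction in them, and using the symmetries of the circle, we obtain a Galton--Watson tree $\mathcal E$ of exits with offspring number $Z$.

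If $\mathcal E$ is finite, then $X$ closes, by induction on the height of $\mathcal E$. If $X$ closes, then it crosses every exit of $\mathcal E$, by induction on the generation, and so $\mathcal E$ is finite. Since $\P(Z=0)>0$, the lemma follows.
\end{proof}

\subsection{The mean number of exits}

A \emph{pattern} $\pi$ consists of a finite subtree $S$ containing $\phi$, an integer $n_e\geq2$ for each edge $e$ of $S$, and an edge $f$ leaving $S$. Let $A_\pi$ be the event that each edge $e$ of $S$ supports $n_e$ bridges, that $f$ supports exactly one, and that every other edge leaving $S$ supports at most one. Set
\[
c_\pi=\P(f\text{ is an exit}\mid A_\pi),\qquad
g_j=e^{-T}\frac{T^j}{j!}\,\big(e^{-T}(1+T)\big)^{d-1}\quad(j\geq1).
\]

\begin{lemma}\label{l.sum}
The numbers $c_\pi$ do not depend on $T$, and
\begin{equation}\label{e.sum}
M(T)=\sum_\pi c_\pi\,g_1\prod_{e\in E(S)}g_{n_e}.
\end{equation}
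\end{lemma}

\begin{proof}
On $A_\pi$ we have $C=S$, and the bridges on $S$ and $f$ decide whether $f$ is an exit. Given $A_\pi$, their heights divided by $T$ are independent and uniform, and the law of their types does not involve $T$. This proves the first claim.

For a fixed edge $f$, the events $A_\pi$ partition the event that $f$ leaves $C$ and supports a bridge. So $M(T)=\sum_\pi c_\pi\P(A_\pi)$. If $S$ has $k$ edges, then the edges other than $f$ that leave it number $d(k+1)-k-1=(d-1)(k+1)$. Each supports at most one bridge with probability $e^{-T}(1+T)$. Assigning $d-1$ of these factors to $f$ and to each edge of $S$ gives $\P(A_\pi)=g_1\prod_eg_{n_e}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.two}(2)]
The criterion for transience is Lemma~\ref{l.gw}. For $j\geq1$ and $T\leq d^{-1/2}$,
\[
\frac{\partial}{\partial T}\log g_j=\frac jT-d+\frac{d-1}{1+T}\geq\frac{1-dT^2}{T(1+T)}\geq0 .
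\]
So every term of \eqref{e.sum} is non-decreasing, and hence so is $M$.

To prove \eqref{e.Mexp}, let $T=d^{-1}+\alpha d^{-2}$ with $\alpha\in[0,2]$, and divide the patterns into three classes.

\smallskip
\emph{$S$ has no edge.} There are $d$ such patterns. For each, $\gamma$ is the whole pole at $\phi$ and $c_\pi=1$. As $e^{-T}(1+T)=1-T^2/2+O(T^3)$, they contribute
\begin{equation}\label{e.zero}
dg_1=\Big(1+\frac\alpha d\Big)\Big(1-\frac1d\Big)\Big(1-\frac1{2d}\Big)+O(d^{-2})=1+\frac{\alpha-3/2}{d}+O(d^{-2}).
\end{equation}

\smallskip
\emph{$S$ is one edge $\phi w$, with two bridges.} Their heights cut the circle into two intervals. The one containing zero, $J$, has mean length $2T/3$. With two crosses, $\gamma$ covers $J$ at $\phi$ and the complement of $J$ at $w$. With two double bars, it covers $J$ on both poles. With one bridge of each type, it covers both poles entirely. Its mean length is therefore $\ell T$, where
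\[
\ell=u^2+\tfrac43(1-u)^2+4u(1-u)=3-2\alpha_*(u).
\]
Now $c_\pi$ is the mean fraction that $\gamma$ covers of the pole from which $f$ leaves. There are $d-1$ choices of $f$ at $\phi$ and $d$ at $w$, so the sum of $c_\pi$ over $f$ is $d\ell+O(1)$. There are $d$ choices of $w$, and $g_2=Tg_1/2$. By \eqref{e.zero}, this class contributes
\begin{equation}\label{e.one}
dg_1g_2\big(d\ell+O(1)\big)=\frac{\ell}{2d}+O(d^{-2})=\frac{3/2-\alpha_*(u)}d+O(d^{-2}).
\end{equation}

\smallskip
\emph{All other patterns.} At most $(4d)^k$ subtrees $S$ have $k$ edges, since a depth-first tour of $S$ has $2k$ steps, of which $k$ choose an offspring. Each leaves at most $d(k+1)$ choices of $f$. Also $\sum_{i\geq j}g_i\leq\sum_{i\geq j}e^{-T}T^i/i!\leq T^j$. So the patterns where $S$ is one edge with at least three bridges, or has at least two edges, contribute at most
\[
2d^2T^4+dT\sum_{k\geq2}(k+1)(4dT^2)^k=O(d^{-2}).
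\]
Adding this to \eqref{e.zero} and \eqref{e.one} gives \eqref{e.Mexp}.
\end{proof}

\end{document}
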